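\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\quot}{/\!\!/}
\newcommand{\YD}{Yetter--Drinfel'd }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The structure of pointed Hopf algebras of diagonal type in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In positive characteristic, a finite-dimensional pointed Hopf algebra need not be generated by group-like and skew-primitive elements. We determine what replaces this property in characteristic $p\geq5$, for all diagonal braidings without a component of Cartan type $A_n$, $n\geq 2$, at $-1$. The diagram of the Hopf algebra has a normal series whose three factors are a commutative Hopf algebra, a Nichols algebra and a cocommutative Hopf algebra. We also construct a Frobenius map on the Hopf algebra itself. It exists, in particular, whenever the group-like elements form an abelian group of order prime to $6$.
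\end{abstract}

\section*{Introduction}

The lifting method of N.~Andruskiewitsch and H.-J.~Schneider~\cite{AS10} attaches to a finite-dimensional pointed Hopf algebra $H$ with group of group-like elements $G$ a graded braided Hopf algebra $R$, its \emph{diagram}, such that $\mathrm{gr}\,H\simeq R\#\Bbbk G$. The degree one part $V$ of $R$ generates the Nichols algebra $\cB(V)$. The first step of the method is to classify the finite-dimensional Nichols algebras. The second step is to find all possible $R$. For abelian groups in characteristic zero, the first step is due to I.~Heckenberger~\cite{H09} and the second to I.~Angiono~\cite{Ang}, who proved that $R=\cB(V)$.

In characteristic $p>0$ the first step has been carried out for braidings of diagonal type: in rank two by Heckenberger and J.~Wang~\cite{HW}, in ranks three and four by Wang~\cite{W3,W4}, and in higher rank in~\cite{LYQW}. But the equality $R=\cB(V)$ fails. It fails for function algebras of unipotent group schemes, for distribution algebras of higher Frobenius kernels, and for Frobenius--Lusztig kernels~\cite{Dru}. Thus the lists of Nichols algebras do not by themselves tell us which pointed Hopf algebras exist. R.~Xiong~\cite{X} recently studied pre-Nichols algebras and generation in degree one in this setting, comparing in particular Nichols algebras of dimension prime to $p$ with their complex lifts. In the examples just mentioned, the dimension is divisible by $p$.

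In this paper we treat the second step for $p\geq5$ without any condition on the dimension. We show that all failures of generation in degree one come from finite (super)group schemes. More precisely, let $V$ be of diagonal type, with no component of Cartan type $A_n$, $n\geq2$, at $-1$. Then $R$ has normal Hopf subalgebras $R_1\subset R_2$ such that $R_1$ is commutative, $R_2\quot R_1$ is a Nichols algebra, and $R\quot R_2$ is cocommutative of $p$-power dimension. The two outer factors braid symmetrically with everything, and the Dynkin diagram of the middle factor is obtained from that of $V$ by an explicit operation. See Theorem~\ref{th:main} and Corollary~\ref{co:diagram}.

We then pass from $R$ to $H$. Under further conditions on the Dynkin diagram, Theorem~\ref{th:frob} gives an analogue for $H$ of Lusztig's quantum Frobenius map~\cite{Lus}. Here the order of $G$ may be divisible by $p$, and $V$ need not be of diagonal type. The conditions hold for every $H$ with $G$ abelian of order prime to $6$. For such $H$, the group-like and skew-primitive elements generate a Hopf subalgebra whose index is a power of $p$, see Corollary~\ref{co:six}.

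Two ideas are taken from the proofs of generation in characteristic zero. One is to adjoin a primitive relation to the Dynkin diagram as a new vertex~\cite{AS10,Ang}. The other, due to Heckenberger and Schneider~\cite[Chapter~15]{HS}, is to reflect pre-Nichols algebras, so that only relations in two generators have to be examined. In characteristic $p$ these relations can survive. We use Wang's table of rank three to show that surviving relations can be removed by successive central quotients. The closest results in characteristic zero concern pre-Nichols algebras of finite Gelfand--Kirillov dimension~\cite{ASa,ACS}. There central extensions are found case by case from the defining relations, and types $A$ and $D$ at $-1$ are exceptional. Our argument needs no presentation of $\cB(V)$.

We do not treat type $A_n$ at $-1$, nor $p=2,3$. We also do not list the outer factors or the extensions: every finite-dimensional graded restricted Lie algebra generated in degree one contributes an example.

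The paper is organized as follows. Section~\ref{se:pre} fixes notation and recalls reflections of pre-Nichols algebras. Section~\ref{se:prim} studies their primitive elements and leads to Proposition~\ref{prop:hilb} on Hilbert series. Section~\ref{se:main} contains the main theorems.

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p\geq5$ and $G$ is a finite abelian group. We write $G_n'$ for the set of primitive $n$-th roots of unity in $\Bbbk$, and $(n)_q=1+q+\dots+q^{n-1}$.

\section{Preliminaries}\label{se:pre}

\subsection{Degrees and Dynkin diagrams}

Let $\Lambda=G\times\mathrm{Hom}(G,\Bbbk^*)$, written additively. For $\lambda=(g_\lambda,\chi_\lambda)$ and $\mu$ in $\Lambda$ put
$$q(\lambda,\mu)=\chi_\mu(g_\lambda),\qquad \tq(\lambda,\mu)=q(\lambda,\mu)q(\mu,\lambda).$$
A finite-dimensional \YD module over $G$ decomposes as $V=\oplus_\lambda V_\lambda$, where $V_\lambda$ is the generalized $\chi_\lambda$-eigenspace in the homogeneous component of $g_\lambda$. The $\lambda$ with $V_\lambda\neq0$ are the \textbf{degrees} of $V$. The module $V$ is \textbf{of diagonal type} if it is semisimple, which is automatic if $p\nmid|G|$. We write $V^{ss}$ for the direct sum of the composition factors of $V$.

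Let $\al_1,\dots,\al_\theta$ be the degrees of the composition factors. The \textbf{Dynkin diagram} of $V$ has vertices $1,\dots,\theta$ with labels $q_{ii}=q(\al_i,\al_i)$. Two vertices $i\neq j$ are joined if $\tq_{ij}:=\tq(\al_i,\al_j)\neq1$, and the edge is labelled by $\tq_{ij}$. We write $(a,r,b)$ and $(a,r,b,s,c)$ for lines with vertex labels $a,b,c$ and edge labels $r,s$. A Dynkin diagram is \textbf{finite} if the corresponding Nichols algebra of diagonal type is finite-dimensional. Subdiagrams of finite diagrams are finite. A finite diagram of Cartan type has a Cartan matrix of finite type; see~\cite{H06}, and~\cite[Section~2]{AAH} for positive characteristic.

\begin{defn}
Let $\Lambda_V$ be the subgroup generated by the degrees of $V$. An element $\tau\in\Lambda_V$ is \textbf{transparent} if $\tq(\tau,\mu)=1$ for all $\mu\in\Lambda_V$. It is called \textbf{even} if moreover $q(\tau,\tau)=1$.
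\end{defn}

The transparent degrees form a subgroup, on which $\tau\mapsto q(\tau,\tau)$ is a homomorphism to $\{\pm1\}$. A vertex is transparent precisely if it is isolated and has label $\pm1$. We write
$$V=V'\oplus V'',$$
where $V''$ is the sum of the $V_\lambda$ with $\lambda$ transparent and $V'$ is the sum of the others.

\begin{defn}
To \textbf{double} a vertex $k$ is to add a vertex $k'$ with the label $q_{kk}$ and with the same edges as $k$ to all other vertices, and to put $\tq_{kk'}=q_{kk}^2$. A vertex is \textbf{doublable} if the doubled diagram is finite. A connected component is \textbf{exceptional} if it is a line with at least two vertices in which all vertices and edges have label $-1$.
\end{defn}

Thus the exceptional components are those of Cartan type $A_n$, $n\geq2$, at $-1$.

\subsection{Pre-Nichols algebras}

Hopf algebras in the category of \YD modules will be $\ndN_0$-graded and connected. Commutativity, centrality and normality are meant in the braided sense, and $[a,b]$ is the braided commutator. If $A$ is semisimple as a \YD module and $a,b\in A$ are primitive of degrees $\lambda,\mu$ with $\tq(\lambda,\mu)=1$, then $[a,b]$ is primitive.

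A \textbf{pre-Nichols algebra} of $V$ is a quotient of $T(V)$ by a graded Hopf ideal contained in $\oplus_{n\geq2}V^{\ot n}$. The largest coideal in this subspace defines $\cB(V)$. A graded subcoalgebra of $\cB(V)$ which is not contained in $\Bbbk1$ meets $V$ nontrivially. If $R$ is the diagram of a finite-dimensional pointed Hopf algebra, then $R^*$ is a pre-Nichols algebra of $V^*$, and $V^*$ has the same Dynkin diagram as $V$.

For finite-dimensional $A$ we use the Hilbert series
$$h_A=\sum_{n,\lambda}\dim A(n)_\lambda\,e^\lambda t^n\in\ndZ[\Lambda][t].$$
It has constant term $1$, so it is not a zero divisor. The following facts are standard~\cite{HS,Tak}. The algebra $A$ is free over any graded Hopf subalgebra $B$, and $h_A=h_{A/AB^+}h_B$. If $B$ is normal, we write $A\quot B=A/AB^+$. If $\pi:A\to B$ is a surjection of graded Hopf algebras, then
$$K=A^{\co\pi}=\{a\in A\mid(\id\ot\pi)\Delta(a)=a\ot1\}$$
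is a left coideal subalgebra which is stable under the adjoint action. Moreover $\ker\pi=AK^+$ and $h_A=h_Kh_B$.

\begin{lemma}\label{le:deg}
Let $A$ be finite-dimensional, let $W\subset A$ be a graded \YD submodule of dimension $\theta$ consisting of primitive elements, and let $A_W$ be the subalgebra generated by $W$. There is an $\ndN_0^\theta$-graded pre-Nichols algebra of $W^{ss}$ whose Hilbert series specializes to $h_{A_W}$. In particular, the Dynkin diagram of $W$ is finite.
\end{lemma}

\begin{proof}
We pass three times to an associated graded Hopf algebra. First use the filtration of $A_W$ by the length of words in $W$. Next use the filtration induced by a composition series of $W$. Finally, filter by the multidegree in a homogeneous basis of $W^{ss}$, with the lexicographic order. All three filtrations are compatible with multiplication, comultiplication and the given degrees.
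\end{proof}

\subsection{Reflections}

Let $V$ be of diagonal type, with homogeneous basis $x_1,\dots,x_\theta$ and finite Dynkin diagram. For $i\neq j$ put
$$N_i=\min\{n\geq2\mid(n)_{q_{ii}}=0\},\qquad m_{ij}=\min\{m\geq0\mid(m+1)_{q_{ii}}(q_{ii}^m\tq_{ij}-1)=0\}.$$
Then $m_{ij}\leq N_i-1$, and $m_{ij}\leq N_i-2$ implies $\tq_{ij}=q_{ii}^{-m_{ij}}$. The elements
\begin{equation}\label{eq:crit}
x_i^{N_i}\qquad\text{and}\qquad(\ad x_i)^{m_{ij}+1}x_j\quad\text{for } m_{ij}\leq N_i-2
\end{equation}
are primitive in $T(V)$. We call them \textbf{critical}, and those of the second kind \textbf{Serre elements}. Since $(\ad x_i)^{N_i}x_j=[x_i^{N_i},x_j]$, the vanishing of all critical elements implies that $(\ad x_i)^{m_{ij}+1}x_j=0$ for all $i\neq j$.

Let $s_i\in\mathrm{Aut}(\ndZ^\theta)$ be the $i$-th reflection and $R_i(V)$ the reflected module. It has the same group $\Lambda_V$, and so the same transparent degrees. Reflections preserve connected components, and they do not change the diagram of a component of Cartan type. As the root system is finite, some composition of reflections maps $\ndN_0^\theta$ to $-\ndN_0^\theta$.

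Let $S$ be a finite-dimensional $\ndN_0^\theta$-graded pre-Nichols algebra of $V$. Let $\Pi_S\in\ndZ[\ndN_0^\theta]$ be the quotient of the multigraded Hilbert series of $S$ by that of $\cB(V)$. We need the reflection theorem for Nichols systems, which holds over any field.

\begin{prop}[{\cite[Section~13.5]{HS}}]\label{prop:refl}
Assume that $x_i^{N_i}=0$ and $(\ad x_i)^{m_{ij}+1}x_j=0$ in $S$ for all $j\neq i$. Write the multigraded Hilbert series of $S$ as $f\cdot(N_i)_{t_i}$. Then there is an $\ndN_0^\theta$-graded pre-Nichols algebra $R_i(S)$ of $R_i(V)$ with Hilbert series $s_i(f)\cdot(N_i)_{t_i}$. Moreover $R_i(\cB(V))=\cB(R_i(V))$.
\end{prop}

In particular, $\dim R_i(S)=\dim S$ and $\Pi_{R_i(S)}=s_i(\Pi_S)$.

\section{Primitive elements and diagrams of rank three}\label{se:prim}

We start with the facts that we need from the classification of finite diagrams. By~\cite[Theorem~3.1]{W3}, a finite connected diagram with three vertices occurs in Table~3 of that paper. The next lemma is read off from this table.

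\begin{lemma}\label{le:three}
Let $\mathcal D$ be a finite connected diagram with three vertices.
\begin{enumerate}
\item[(1)] No vertex has label $1$.
\item[(2)] If $\mathcal D$ is a line with ends $i,k$ and middle vertex $j$, then $m_{ij}\leq2$, $m_{kj}\leq 2$ and $m_{ji}+m_{jk}\leq4$.
\item[(3)] Let $\mathcal D$ be a triangle with a vertex whose label $q$ has order greater than $3$. Then either the other two vertices have label $-1$, or $q\in G_6'$ and both edges at this vertex have label $q^{-1}$.
\item[(4)] If $\mathcal D$ arises from $(q_{kk},r,q_{ii})$ by doubling $k$, and $r\in\{-1,q_{ii}\}$, then $r=q_{ii}=q_{kk}=-1$.
\end{enumerate}
\end{lemma}

For (4), the doubled diagrams in the table are the lines
$$(-1,r,r^{-1},r,-1),\qquad(-1,\zeta,-1,\zeta,-1),\qquad(-1,\zeta,-\zeta,\zeta,-1),$$
and the triangle with vertex labels $\zeta,\zeta,-1$ and all edges labelled $\zeta^{-1}$. Here $r\neq1$ and $\zeta\in G_3'$.

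\begin{lemma}\label{le:high}
Let $\mathcal D$ be a finite connected diagram with at least three vertices.
\begin{enumerate}
\item[(1)] It contains no cycle of length four, and no vertex has four neighbors.
\item[(2)] If $\mathcal D$ arises by doubling a vertex which lies on an edge labelled $-1$, then $\mathcal D$ is of Cartan type $D_n$, $n\geq3$, with all labels $-1$. Here $D_3=A_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:three}(1), no diagram obtained from $\mathcal D$ by reflections has a vertex labelled $1$. Embed the group generated by the $q(\al_i,\al_j)$ into $\mathbb C^*$. In the absence of the label $1$, the numbers $m_{ij}$ depend only on the multiplicative relations between the labels. So the complex diagram has the same finite Weyl groupoid, and occurs in the list of~\cite{H09}. Both claims are read off from that list. For (2), Lemma~\ref{le:three}(4) shows that both ends of the edge have label $-1$, and the only listed diagrams with a fork of this kind are those of type $D_n$ at $-1$.
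\end{proof}

\begin{lemma}\label{le:two}
Let $q$ be a root of unity with $q^2\neq1$. The diagram $(q,q^2,q)$ is finite only if $q\in G_3'$. The diagram $(q,q^2,-q)$ is not finite.
\end{lemma}

\begin{proof}
The diagram $(q,q^2,\pm q)$ is of Cartan type, with $m_{12}=\mathrm{ord}(q)-2$ and $m_{21}=\mathrm{ord}(\pm q)-2$. The product of these numbers is less than $4$ only in the stated case.
\end{proof}

By Lemmas~\ref{le:three}(1) and~\ref{le:two}, the label of a doublable vertex of $V'$ is $-1$ or lies in $G_3'$.

For the rest of this section, $V$ is of diagonal type with $V''=0$, and $S$ is a finite-dimensional $\ndN_0^\theta$-graded pre-Nichols algebra of $V$. By Lemma~\ref{le:deg}, any nonzero homogeneous primitive element of $S$ outside $V$ can be added to the diagram of $V$ as a new vertex, and the enlarged diagram is finite.

\begin{lemma}\label{le:crit}
If a critical element $z$ is nonzero in $S$, then its degree is even and transparent. If $z=(\ad x_i)^{m+1}x_j$ is a Serre element, then $m\in\{0,1\}$ and $q_{ii}=q_{jj}\in G'_{m+2}$.
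\end{lemma}

\begin{proof}
Suppose that $z$ has label $1$ and is not joined to the vertices occurring in it. Then $z$ is transparent. Indeed, a neighbor $k$ of $z$ would be joined to one of those vertices, contrary to Lemma~\ref{le:three}(1). This settles the case $z=x_i^{N_i}$.

Now let $z=(\ad x_i)^{m+1}x_j$ with $m=m_{ij}\leq N-2$, where $N=N_i$. Put $q=q_{ii}$ and $a=q_{jj}$. The label of $z$ is $b=q^{m+1}a$, and
$$\tq_{ij}=q^{-m},\qquad \tq_{iz}=q^{m+2},\qquad \tq_{jz}=q^{-m(m+1)}a^2.$$
We first show that the diagram on $i,j,z$ is not connected. Assume that it is. Then no label is $1$, so $N=\mathrm{ord}(q)$ and $a\neq b$. There are three cases.

\emph{Case 1: the diagram is a triangle.} Then $m\geq1$ and $N\geq m+3\geq4$. As $a\neq b$, Lemma~\ref{le:three}(3) says that $q\in G_6'$ and that the labels of the edges at $i$ have product $q^{-2}$. But this product is $q^2$, a contradiction.

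\emph{Case 2: it is a line with $i$ in the middle.} Then $a^2=q^{m(m+1)}$, and both $m$ and $m'=m_{iz}=N-m-2$ are positive. We also have $a=q^{m'+1}b$ and $b^2=q^{m'(m'+1)}$. So the situation is symmetric in $j$ and $z$, and we may assume that $m\leq m'$. Lemma~\ref{le:three}(2) gives $N\leq6$, which leaves four possibilities.
\begin{itemize}
\item $(N,m)=(4,1)$. Then $\{a,b\}=\{q,q^{-1}\}$ and both edges have label $q^{-1}$. The end with label $q^{-1}$ has Cartan number $3$, contrary to Lemma~\ref{le:three}(2).
\item $(N,m)=(5,1)$. Then $b=\pm q^3$ and $\tq_{iz}=q^3$. Hence $m_{zi}=4$, contrary to the same lemma.
\item $(N,m)=(6,1)$. Then $b=\pm1$, so $b=-1$ and $a=q$. The diagram $(q,q^{-1},q,q^{-3},q^3)$ is of affine Cartan type, so it is not finite.
\item $(N,m)=(6,2)$. Then $\{a,b\}=\{1,-1\}$, contrary to Lemma~\ref{le:three}(1).
\end{itemize}

\emph{Case 3: it is a line with $i$ at an end.} If $m=0$, it is $(q,q^2,qa,a^2,a)$. If $m\geq1$, then $q^{m+2}=1$ and it is $(q,q^2,qb,b^2,b)$. So it has the form $(q,q^2,qc,c^2,c)$. By Lemma~\ref{le:three}(2), both $q$ and $c$ have order $3$ or $4$. If the orders differ, then $qc$ has order $12$, and the Cartan number from the middle vertex along the edge labelled $-1$ is $6$. If the orders agree, then either $qc=1$, or $c=q$ and the diagram is of affine Cartan type. All of this is impossible.

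Thus the diagram on $i,j,z$ is disconnected. Suppose that $m\geq1$. Then $z$ is joined to neither $i$ nor $j$, so $q^{m+2}=1$, $a=\pm q$ and $\tq_{ij}=q^2\neq1$. Lemma~\ref{le:two} gives $a=q\in G_3'$. Hence $m=1$ and $b=1$.

Suppose that $m=0$. Then $q^2=1$ or $a^2=1$, and by symmetry we may assume that $a^2=1$. Since $j$ is not transparent, it has a neighbor $k\neq i$. The equality $\tq_{zk}=\tq_{ik}\tq_{jk}$ shows that $k$ is joined to $i$ or to $z$. Hence $a=-1$ by Lemma~\ref{le:three}(1), and $b=-q$. Lemma~\ref{le:two}, applied to $i$ and $z$, gives $q^2=1$. The argument just used for $a$ now gives $q=-1$, so $b=1$.

In both cases $z$ has label $1$ and is joined to neither $i$ nor $j$, so it is transparent.
\end{proof}

\begin{lemma}\label{le:central}
Assume that $V$ has no exceptional component. If some critical element is nonzero in $S$, then some nonzero critical element is central in $S$.
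\end{lemma}

\begin{proof}
Let $k$ be a doublable vertex. If $k$ had two neighbors, the doubled diagram would contain a cycle of length four. Together with Lemmas~\ref{le:three}(4) and~\ref{le:high}(2), this gives:
\begin{equation}\label{eq:double}
\text{$k$ has at most one neighbor, and if $i$ is one, then }\tq_{ik}\notin\{-1,q_{ii}\}.
\end{equation}
Let $z$ be a nonzero critical element. By Lemma~\ref{le:crit}, the element $[z,x_k]$ is primitive, with the same label and the same edges as $x_k$. So $[z,x_k]\neq0$ implies that $k$ is doublable.

Assume first that some Serre element $z=(\ad x_i)^{m+1}x_j$ is nonzero. Suppose that $[z,x_k]\neq0$.

\emph{Case 1: $k\in\{i,j\}$.} If $m=1$, doubling $k$ produces a triangle of affine Cartan type, with all vertex labels equal to $q_{ii}\in G_3'$. So $m=0$, and by symmetry we may assume that $k=i$. Then $[z,x_i]$ is a multiple of $[x_i^2,x_j]$. Hence $x_i^2\neq0$, and $2\al_i$ is transparent. Since $i$ is not transparent, it lies on an edge, and this edge has label $-1$. This contradicts~\eqref{eq:double}.

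\emph{Case 2: $k\notin\{i,j\}$.} Transparency of $z$ gives $\tq_{ik}^{\,m+1}\tq_{jk}=1$ with $m\leq1$. By~\eqref{eq:double}, the vertex $k$ is therefore joined to neither $i$ nor $j$. Since $[z,x_k]\neq0$, one of the Serre elements $[x_i,x_k]$ and $[x_j,x_k]$ is nonzero. By Lemma~\ref{le:crit}, all three of $i,j,k$ have label $-1$ and $m=0$. We may assume that $[x_i,x_k]\neq0$. Then $\al_i+\al_j$ and $\al_i+\al_k$ are transparent. A neighbor of $i$ is thus joined to $i$, $j$, $k$ and the double of $k$, contrary to Lemma~\ref{le:high}(1).

So $z$ is central.

Assume now that all Serre elements vanish, and that $z=x_i^{N_i}\neq0$. Then $\tq_{ik}^{\,N_i}=1$ for all $k$. If $q_{ii}=1$, then $N_i=p$ and $i$ would be transparent. Hence $q_{ii}$ has order $N_i$, and every $\tq_{ik}$ is a power of it. For $k\neq i$ we have $[z,x_k]=(\ad x_i)^{N_i}x_k$. This vanishes unless $m_{ik}=N_i-1$, that is, unless $\tq_{ik}=q_{ii}$. In that case it vanishes by~\eqref{eq:double}. So $z$ is central.
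\end{proof}

\begin{prop}\label{prop:hilb}
Assume that $V$ has no transparent vertex and no exceptional component. Then all degrees occurring in $\Pi_S$ are even and transparent, and $\dim S/\dim\cB(V)$ is a power of $p$.
\end{prop}

\begin{proof}
We use induction on $\dim S$, for all such $V$ at once. The hypotheses and the conclusion are invariant under the reflections of Proposition~\ref{prop:refl}. Starting from $S$, we reflect as long as all critical elements vanish.

Suppose that no nonzero critical element ever appears. Then we may apply a composition $w$ of reflections which maps $\ndN_0^\theta$ to $-\ndN_0^\theta$. Both $\Pi_S$ and $w(\Pi_S)$ are supported in $\ndN_0^\theta$. Hence $\Pi_S=1$.

Otherwise we may replace $S$ by one of its iterated reflections and assume that some critical element is nonzero. By Lemmas~\ref{le:crit} and~\ref{le:central}, there is a nonzero central primitive element $z$ of even transparent multidegree $\gamma$, of total degree at least two. Let $n$ be minimal with $z^n=0$. Then $\binom nl=0$ in $\Bbbk$ for $0<l<n$, so $n$ is a power of $p$. The subalgebra $\Bbbk[z]$ is a normal Hopf subalgebra, and $S/(z)$ is a smaller pre-Nichols algebra of the same module. We get
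$$\Pi_S=(n)_{t^\gamma}\,\Pi_{S/(z)},$$
and the induction hypothesis applies.
\end{proof}

\section{The structure theorems}\label{se:main}

We first describe pre-Nichols algebras and diagrams. Then we turn to the Hopf algebras themselves.

\begin{theorem}\label{th:main}
Let $V$ be of diagonal type with no exceptional component, and let $S$ be a finite-dimensional pre-Nichols algebra of $V$. Then $S$ has graded normal Hopf subalgebras $Z\subset N$ with the following properties.
\begin{enumerate}
\item[(1)] $Z$ is central in $N$. Its degrees are even and transparent, and its dimension is a power of $p$.
\item[(2)] $N\quot Z\simeq\cB(W)$, where $W\supset V'$, and the Dynkin diagram of $W$ is obtained from that of $V'$ by doubling vertices. If $V''=0$, or if no vertex of $V'$ is doublable, then $W=V'$.
\item[(3)] $S\quot N$ is generated by the image of $V''$. It is cocommutative and its degrees are transparent. Its dimension is of the form $2^ap^b$, with $a=0$ if all degrees of $V''$ are even.
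\end{enumerate}
In particular, if $V''=0$, then $S$ is a central extension of $\cB(V)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the subalgebra $N$.} Let $U$ be the smallest subspace of $S$ which contains $V'$ and is stable under $[v,\cdot\,]$ for all $v\in V''$. Since $V''$ has transparent degrees, $U$ consists of primitive elements. Let $N$ be the subalgebra generated by $U$. It is a Hopf subalgebra which is stable under the adjoint action of $V'$ and of $V''$. So it is normal.

The quotient $S\quot N$ is generated by primitive elements of transparent degrees. Its braiding is symmetric, so it is cocommutative. In a Poincar\'e--Birkhoff--Witt basis~\cite[Theorem~2]{Kh}, a generator with label $1$ has height $p^r$, and one with label $-1$ has height $2p^r$, for some $r$. This proves (3).

\emph{Step 2: the module $W$.} Choose a graded \YD submodule $W$ with $V'\subset W\subset U$ which generates $N$ minimally. Extend the basis of $V'$ to a homogeneous basis of $W$. Each new basis vector $w$ has degree $\al_i+\tau$, with $i$ a vertex of $V'$ and $\tau$ transparent. So $w$ has label $\pm q_{ii}$, it has the same edges as $i$ to the other vertices, and $\tq_{iw}=q_{ii}^2$. The diagram of $W$ is finite by Lemma~\ref{le:deg}.

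The label of $w$ cannot be $-q_{ii}$. If $q_{ii}^2\neq1$, this follows from Lemma~\ref{le:two}. If $q_{ii}^2=1$, then $i$ and $w$ have a common neighbor, and Lemma~\ref{le:three}(1) applies.

Hence the diagram of $W$ arises from that of $V'$ by doubling vertices, and $W=V'$ in the cases stated in (2). The module $W$ has no transparent vertex. It has no exceptional component, since deleting the doubles from such a component would leave an exceptional component of $V'$. A degree which is transparent for $W$ is transparent for $V$, because $V'\subset W$ and $V''$ is transparent.

\emph{Step 3: the subalgebra $Z$.} By minimality of $W$, the kernel of $T(W)\to N$ is a coideal contained in $\oplus_{n\geq2}W^{\ot n}$. So there is a surjection of Hopf algebras $\pi:N\to\cB(W)$ which is the identity on $W$. Put $Z=N^{\co\pi}$. By Lemma~\ref{le:deg} and Proposition~\ref{prop:hilb},
$$h_Z\,h_{\cB(W)}=h_N=\Pi\,h_{\cB(W)},$$
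where $\Pi$ involves only even transparent degrees and has coefficient sum a power of $p$. Cancelling gives $h_Z=\Pi$.

Let $w\in W$ be homogeneous. Then $[w,Z]\subset Z$. But no degree of $[w,Z]$ is transparent. Hence $[w,Z]=0$, and $Z$ is central in $N$.

Let $C\subset N$ be any graded subcoalgebra and \YD submodule with transparent degrees. Then $\pi(C)$ meets $W$ trivially, so $\pi(C)\subset\Bbbk1$. Therefore
\begin{equation}\label{eq:C}
C\subset Z.
\end{equation}
Apply this to the coefficient coalgebra $C$ of the left coideal $Z$. It satisfies $\Delta(Z)\subset C\ot Z$, and its degrees are differences of degrees of $Z$. We conclude that $\Delta(Z)\subset Z\ot Z$. Thus $Z$ is a central Hopf subalgebra of $N$, and $N\quot Z\simeq\cB(W)$.

It remains to prove that $Z$ is normal in $S$. Let $v\in V''$ be homogeneous. Since $v$ is primitive and transparent, $[v,\cdot\,]$ is a coderivation of $N$. So $Z+[v,Z]$ is a subcoalgebra of $N$ with transparent degrees, and~\eqref{eq:C} gives $[v,Z]\subset Z$. We already know that $[V',Z]=0$.
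\end{proof}

Applying the theorem to $S=R^*$ and dualizing, we obtain the following.

\begin{coro}\label{co:diagram}
Let $H$ be a finite-dimensional pointed Hopf algebra with group of group-like elements $G$ and diagram $R$. Assume that $V=R(1)$ is of diagonal type and has no exceptional component. Then $R$ has graded normal Hopf subalgebras $R_1\subset R_2$ such that:
\begin{enumerate}
\item[(1)] $R_1$ is commutative, with transparent degrees;
\item[(2)] $R_2\quot R_1$ is a Nichols algebra, whose Dynkin diagram is obtained from that of $V'$ by doubling vertices;
\item[(3)] $R\quot R_2$ is cocommutative, with even transparent degrees, and its dimension is a power of $p$.
\end{enumerate}
If $V''=0$, then $R_1=\Bbbk$ and $R_2=\cB(V)$. The hypotheses on $V$ hold whenever $|G|$ is prime to $2p$.
\end{coro}

\begin{remark}
(1) On the group of transparent degrees, a $2$-cocycle twist turns the braiding into the usual sign rule. After this twist, $R_1$ is the function algebra of a finite supergroup scheme, and $R\quot R_2$ is the distribution algebra of an infinitesimal group scheme.

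(2) Both outer factors occur. If $\mathfrak l$ is a finite-dimensional graded restricted Lie algebra generated in degree one, then $H=u(\mathfrak l)^*$ has $R=R_1$. For the Borel part of a Frobenius--Lusztig kernel~\cite{Dru}, the factor $R\quot R_2$ is the distribution algebra of a Frobenius kernel of the maximal unipotent subgroup.

(3) Doubling also occurs. Let $G=\ndZ/3$ and $\zeta\in G_3'$. Let $W$ have the basis $x,x'$ and the braiding $\zeta$ times the flip, so that $\dim\cB(W)=27$. Let $v$ be primitive of trivial degree, acting on $\cB(W)$ as the derivation with $x\mapsto x'\mapsto0$. Then $S=\cB(W)\#\Bbbk[v]/(v^p)$ is a pre-Nichols algebra of $V=\Bbbk x\oplus\Bbbk v$. Here $\dim S=27p$, while $\dim\cB(V)=3p$.
\end{remark}

Now let $H$ be any finite-dimensional pointed Hopf algebra with group of group-like elements $G$ and diagram $R$. We allow $p$ to divide $|G|$, and we do not assume that $V=R(1)$ is of diagonal type. Consider the following conditions on the Dynkin diagram of $V$.
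\begin{enumerate}
\item[(a)] It has no exceptional component.
\item[(b)] Either $V''=0$, or no vertex of $V'$ is doublable.
\item[(c)] No vertex of $V'$ has the label $1$, or the same label as a vertex of $V''$.
\end{enumerate}
The group $G$ acts on $H$ by conjugation. For a degree $\lambda$ of $V'$, let $X_\lambda$ be the generalized $\chi_\lambda$-eigenspace in
$$\{x\in H\mid\Delta(x)=x\ot1+g_\lambda\ot x\}.$$
Under (c) the character $\chi_\lambda$ is nontrivial, so $X_\lambda\simeq V_\lambda$. Let $X$ be the sum of the $X_\lambda$. Let $L$ be the Hopf subalgebra generated by $G$ and $X$. The ideal $HXH$ is a Hopf ideal, and we call the quotient map
$$\mathrm{Fr}:H\to\overline H=H/HXH$$
the \textbf{Frobenius map} of $H$. The next theorem says that its Hopf kernel is no larger than expected: up to group-like elements, it is $L$.

\begin{theorem}\label{th:frob}
Assume (a), (b) and (c). Then the normal coideal subalgebra $K=H^{\co\mathrm{Fr}}$ satisfies $L=K\,\Bbbk G$. Moreover,
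$$\frac{\dim\overline H}{|G(\overline H)|}=\frac{\dim H}{\dim L}=2^ap^b$$
for some $a,b\geq0$, and $a=0$ if no vertex of $V''$ has label $-1$.
\end{theorem}

\begin{proof}
Let $T\subset\Lambda_V$ be the subgroup generated by the even transparent degrees and the degrees of $V''$.

\emph{Step 1: Hilbert series.} Apply Lemma~\ref{le:deg} to $R^*$, and then Theorem~\ref{th:main}. By (a) and (b) we get
$$h_R=h_{\cB(V'^{ss})}\,\Pi,$$
where $\Pi$ is supported in $T$ and has coefficient sum of the form $2^ap^b$ stated in the theorem. In the same way $h_{\cB(V')}=h_{\cB(V'^{ss})}\,\Pi_1$, with $\Pi_1$ supported in $T$. Hence $Q=R/R\,\cB(V')^+$ has Hilbert series $\Pi/\Pi_1$. So all degrees of $Q$ lie in $T$, and $\dim Q$ is of the stated form. The diagram of $L$ contains $\cB(V')$. Therefore $\dim H/\dim L$ divides $\dim Q$, and it too is of the stated form.

\emph{Step 2: the module $C=H/HL^+$.} Lift a homogeneous basis of $Q$ to $R$, and then to generalized eigenvectors $y_1,\dots,y_n\in H$ for the conjugation action. Induction along the coradical filtration gives $H=\sum_l y_lL$. On $C$, left multiplication by $G$ agrees with conjugation. Hence every generalized weight of the $G$-module $C$ is of the form $\chi_\tau$ with $\tau\in T$.

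We claim that $X$ acts by zero on $C$. An element of $X_\lambda$ multiplies generalized weights by $\chi_\lambda$. If it acts nontrivially, then $\chi_\lambda=\chi_\tau$ for some $\tau\in T$. Since $\tau$ is transparent, we obtain
$$q(\lambda,\lambda)=q(\lambda,\tau)=q(\tau,\lambda)^{-1}=q(\tau,\tau)^{-1}.$$
The right hand side is $1$ or the label of a vertex of $V''$. This contradicts (c), and proves the claim.

\emph{Step 3: the kernel.} By Step~2 we have $XH\subset HL^+$, and hence $HXH\subset HL^+$. So the map $H\to C$ factors through $\mathrm{Fr}$. The coinvariants of $H\to C$ are exactly $L$, and $H$ is free over its coideal subalgebras~\cite{Sk}. It follows that $K\subset L$. Conversely $X\subset K$, and $G$ normalizes $K$. Thus $L=K\,\Bbbk G$.

Finally, $\mathrm{Fr}(L)=\Bbbk G(\overline H)$ and $L^{\co\mathrm{Fr}}=K$. Therefore
$$\dim L=\dim K\cdot|G(\overline H)|,\qquad \dim H=\dim K\cdot\dim\overline H,$$
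which gives the remaining equality.
\end{proof}

\begin{coro}\label{co:six}
Let $H$ be a finite-dimensional pointed Hopf algebra over $\Bbbk$ whose group of group-like elements is abelian of order prime to $6$. Then Theorem~\ref{th:frob} applies to $H$, with $a=0$. In particular, the index in $H$ of the Hopf subalgebra generated by all group-like and skew-primitive elements is a power of $p$.
\end{coro}

\begin{proof}
All labels have order prime to $6$. So no component is exceptional, no vertex of $V'$ is doublable, and all vertices of $V''$ have label $1$. By the tables of~\cite[Theorem~5.1]{HW}, if $p\geq5$ and a finite connected diagram with two vertices has a vertex labelled $1$, then its labels generate a group of even order. Hence every vertex labelled $1$ is isolated, and (c) holds. The Hopf subalgebra in question contains $L$, so its index divides $\dim H/\dim L$.
\end{proof}

The dual of the example in Remark~3.3(3) shows that the last statement fails when $3$ divides $|G|$: there the index is $9$.

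\end{document}
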